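\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\title{A Gaussian Law for Zeros of Automorphic $L$-functions at Fixed Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basak, Castillo and Zaharescu conjectured that the contribution of a single zero to Montgomery's pair correlation sum is Gaussian at every fixed frequency $\alpha$. Under the Riemann Hypothesis they proved this as $\alpha\to0$. We prove a Gaussian law at every fixed $0<\alpha<1/(2m)$, unconditionally, for every cuspidal automorphic $L$-function of degree $m$. The law holds for the fourth root of Montgomery's weight and for heights outside a set of density zero. Distinct frequencies are independent, which gives Laplace and Chi-squared laws for triple correlation. The exponent $1/4$ cannot be lowered. Only finitely many moments are known at fixed $\alpha$, and the proof uses just four, through a martingale built from shifts of the height. The conjecture for Montgomery's own weight remains open.
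\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Montgomery \cite{Mo} began the study of the local statistics of the zeros of $\zeta(s)$ by evaluating, under the Riemann Hypothesis (RH), the sum of $X^{\rho-\rho'}w(\rho-\rho')$ over pairs of zeros up to height $T$. Here $X=T^\alpha$, $0\le\alpha<1$, and
\[
w(u)=\frac{4}{4-u^2}.
\]
Rudnick and Sarnak \cite{RS} treated correlations of all orders for automorphic $L$-functions. In both works the Fourier support is restricted.

Let $\mathscr A_m$ denote the set of unitary cuspidal automorphic representations of $\mathrm{GL}_m$ over $\mathbb Q$. For $\pi\in\mathscr A_m$ write $\rho=\beta+i\gamma$ for the non-trivial zeros of $L(s,\pi)$, listed with multiplicity, and let $N_\pi(T)$ count those with $|\gamma|\le T$. For $\kappa>0$ and $t\in\mathbb R$ put
\begin{equation}\label{eq:S}
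\cS_{\pi,\kappa}(X,T,t)=\sum_{|\gamma|\le T}X^{\rho-\frac12-it}\,w\big(\rho-\tfrac12-it\big)^{\kappa},
\end{equation}
with the principal branch of the power. Under RH, $\cS_{\pi,1}(X,T,\gamma')$ is the contribution of the single zero $\rho'$ to Montgomery's sum.

Basak, Castillo and Zaharescu \cite[Conjecture 3]{BCZ} conjectured that, for each fixed $\alpha>0$, the numbers $\Re\cS_{\pi,1}(T^{\alpha m},T,\gamma')$ are asymptotically Gaussian as $\rho'$ varies. They call the graph of the limiting densities, as $\alpha$ varies, the pair correlation surface. Assuming RH, they proved the Gaussian law when $\alpha$ tends to zero \cite[Theorem 1.1]{BCZ}. As they point out, this covers no fixed value of $\alpha$.

The difficulty is a general one. By the explicit formula, \eqref{eq:S} is a Dirichlet polynomial over primes of size about $X$. Its $2r$-th moment reduces to diagonal terms when $X^r$ is smaller than $T$. For larger $r$ it depends on additive problems of twin prime type. So at fixed $\alpha$ only finitely many moments are available, and these do not determine a distribution. Our purpose is to prove an exact limit law in this regime nonetheless.

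\subsection{A Brief Survey of Gaussian Laws for Zeros}
Selberg \cite{Se46} proved that the error term in the zero counting function is Gaussian, and Fujii \cite{Fu} treated zeros in short intervals. Rodgers \cite{Ro} and Bourgade--Kuan \cite{BK} proved central limit theorems for general mesoscopic linear statistics under RH. Maples--Rodgers \cite{MR} removed RH for test functions of diverging variance. In all of these theorems, as in \cite{BCZ}, almost all of the variance comes from primes of size $T^{o(1)}$.

When primes as large as a fixed power of $T$ matter, Hughes and Rudnick \cite{HR} showed that the first few moments of a smooth linear statistic are Gaussian. For random unitary matrices and determinantal processes much more is known, because every moment can be computed; see Diaconis--Evans \cite{DE} and Soshnikov \cite{So}. Versions of the surfaces of \cite{BCZ} for Dirichlet $L$-functions and for random matrices are considered in \cite{Dir}. We know of no earlier limit law for a linear statistic of the zeros of a fixed $L$-function whose variance comes from primes as large as a fixed power of $T$.

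\subsection{The Pair Correlation Surface at Fixed $\alpha$}
Write $-\frac{L'}{L}(s,\pi)=\sum_n\Lambda_\pi(n)n^{-s}$. For $x\ne0$ let
\begin{equation}\label{eq:psi}
\psi_\kappa(x)=\frac1{2\pi}\int_{-\infty}^{\infty}w(iu)^\kappa e^{ixu}\dd u
=\frac{2}{\sqrt\pi\,\Gamma(\kappa)}\,|x|^{\kappa-\frac12}K_{\frac12-\kappa}(2|x|),
\end{equation}
where the second expression is Basset's formula for the Bessel function. For $X\notin\mathbb Z$ define $\sigma_{\pi,\kappa}(X)>0$ by
\[
\sigma_{\pi,\kappa}(X)^2=\sum_{n\ge2}\frac{|\Lambda_\pi(n)|^2}{n}\,\psi_\kappa\Big(\log\frac Xn\Big)^2 .
\]
A set $\mathcal E\subset[2,\infty)$ has \emph{density zero} if $\operatorname{meas}(\mathcal E\cap[2,U])=o(U)$.

\begin{theorem}\label{thm:main}
Let $m\in\mathbb N$ and $\pi\in\mathscr A_m$, and fix $0<\alpha<1/(2m)$. There is a set $\mathcal E$ of density zero such that, for every $x\in\mathbb R$,
\[
\lim_{\substack{T\to\infty\\ T\notin\mathcal E}}\frac1{N_\pi(T)}\,
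\#\bigg\{|\gamma'|\le T:\ \frac{\sqrt2\,\Re\cS_{\pi,1/4}(T^{\alpha m},T,\gamma')}{\sigma_{\pi,1/4}(T^{\alpha m})}<x\bigg\}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}\dd u .
\]
\end{theorem}

We assume neither RH, nor a zero density estimate, nor the Ramanujan conjecture. Theorem \ref{thm:main} is a special case of the next result, which shows that different cross-sections of the surface are independent. A \emph{standard complex Gaussian} has independent real and imaginary parts, each normal with mean $0$ and variance $\frac12$.

\begin{theorem}\label{thm:joint}
Let $m\in\mathbb N$ and $\pi\in\mathscr A_m$. Fix distinct $\alpha_1,\dots,\alpha_d\in(0,1/(2m))$ and put $X_j=T^{\alpha_jm}$. Let $\kappa=\kappa(T)\in[\frac14,\frac13]$ be any function tending to $\frac14$. There is a set $\mathcal E$ of density zero with the following property. If $\rho'$ is chosen uniformly among the zeros with $|\gamma'|\le T$, then as $T\to\infty$ outside $\mathcal E$ the vector
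\[
\bigg(\frac{\cS_{\pi,\kappa}(X_j,T,\gamma')}{\sigma_{\pi,\kappa}(X_j)}\bigg)_{1\le j\le d}
\]
converges in distribution to a vector of independent standard complex Gaussians.
\end{theorem}

\begin{remark}
These theorems do not prove Conjecture 3 of \cite{BCZ}. That conjecture concerns $\kappa=1$, all $\alpha>0$ and all large $T$. It also evaluates the sum at $\rho'$ rather than at $\frac12+i\gamma'$, which makes no difference under RH. In \cite{BCZ} the weight is $w$ and $\alpha$ must tend to $0$. In Theorem \ref{thm:main} the weight is $w^{1/4}$, and both the weight and $\alpha$ are fixed.
\end{remark}

\subsection{Triple Correlation at Fixed Frequencies}
With $s=\frac12+it$, let
\[
\widehat{\cS}_\pi(X_1,X_2,T,t)=\sum_{|\gamma_1|\le T}\ \sum_{|\gamma_2|\le T}X_1^{\rho_1-s}X_2^{s-\rho_2}\,w(\rho_1-s)^{1/4}\,w(s-\rho_2)^{1/4}.
\]
For sums of this type with smooth weights, a transition between two limit laws was found in \cite[Theorem 1.7]{BCZ}, under RH and for frequencies tending to zero. The same transition occurs at fixed frequencies.

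\begin{corollary}\label{cor:triple}
Let $\pi\in\mathscr A_m$, fix $\alpha_1,\alpha_2\in(0,1/(2m))$ and put $X_j=T^{\alpha_jm}$. As $T\to\infty$ outside a set of density zero, the distribution of
\[
\frac{2\Re\widehat\cS_\pi(X_1,X_2,T,\gamma')}{\sigma_{\pi,1/4}(X_1)\,\sigma_{\pi,1/4}(X_2)},\qquad|\gamma'|\le T,
\]
converges to
\begin{itemize}
\item[(1)] the Laplace law, with density $\frac12e^{-|u|}$, if $\alpha_1\ne\alpha_2$;
\item[(2)] the Chi-squared law with two degrees of freedom if $\alpha_1=\alpha_2$.
\end{itemize}
\end{corollary}

\subsection{The Critical Exponent}
The next theorem gives the size of the variance for the Riemann zeta function. It also shows that the Gaussian law breaks down as soon as $\kappa<\frac14$.

\begin{theorem}\label{thm:critical}
Let $L(s,\pi)=\zeta(s)$ and fix $0<\alpha<\frac12$.
\begin{itemize}
\item[(1)] Assume RH. As $T\to\infty$ outside a set of density zero, $\sigma_{\pi,1/4}(T^\alpha)\sim\sqrt{2/\pi}\;\alpha\log T$.
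\item[(2)] Fix $0<\kappa<\frac14$ and $\varepsilon>0$. Unconditionally, for all $T$ in a set of positive lower density there is a number $A>0$ such that
\[
(1-\varepsilon)A\le|\cS_{\pi,\kappa}(T^\alpha,T,\gamma')|\le(1+\varepsilon)A
\]
for all but $\varepsilon N_\pi(T)$ of the zeros with $|\gamma'|\le T$. In particular, the conclusion of Theorem \ref{thm:joint} fails for this $\kappa$ under every normalization.
\end{itemize}
\end{theorem}

\subsection{A Central Limit Theorem for Long Dirichlet Polynomials}
The main tool is a criterion for arbitrary coefficients. A Dirichlet polynomial over primes up to $\sqrt T$ is close to Gaussian whenever its variance is spread over many dyadic distances from a fixed frequency. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:dirichlet}
Let $d\in\mathbb N$ and $0<\eta<1$, and let $I$ be an interval of length $T$. Let $\cN_1,\dots,\cN_d$ be disjoint sets of integers in $[2,\sqrt T]$, the elements of each set being pairwise coprime. Let $X_1,\dots,X_d>0$, and put $\lambda_n=\log(X_j/n)$ for $n\in\cN_j$. Suppose that complex numbers $c_n$, $n\in\bigcup_j\cN_j$, satisfy
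\begin{equation}\label{eq:hyp}
\sum_n|c_n|^2=2,\qquad \sup_{r>0}\ \sum_{r<|\lambda_n|\le2r}|c_n|^2\le\eta,\qquad \min_n|\lambda_n|\ge\frac1{\eta^2T}.
\end{equation}
Then $Z(t)=\Re\sum_nc_ne^{i\lambda_nt}$ satisfies
\[
\sup_{x\in\mathbb R}\Big|\frac1T\operatorname{meas}\{t\in I:Z(t)\le x\}-\Phi(x)\Big|\ll_d\eta^{1/5}.
\]
\end{theorem}

\subsection{Structure of the Paper}
Section \ref{sec:outline} describes the method and its limits. Section \ref{sec:prelim} collects background and converts \eqref{eq:S} into a sum over prime powers. Theorem \ref{thm:dirichlet} is proved in Section \ref{sec:mart}. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main} and \ref{thm:joint} and of Corollary \ref{cor:triple}. Theorem \ref{thm:critical} is proved in Section \ref{sec:critical}.

\section{Outline of the Proofs and Future Directions}\label{sec:outline}

The explicit formula gives $\cS_{\pi,\kappa}(X,T,t)\approx-X^{-it}G_X(t)$, where
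\begin{equation}\label{eq:G}
G_X(t)=\sum_{n\ge2}\frac{\Lambda_\pi(n)}{\sqrt n}\,\psi_\kappa(\lambda_n)\,e^{i\lambda_nt},\qquad\lambda_n=\log\frac Xn .
\end{equation}
Since $\psi_{1/4}(x)^2\asymp1/|x|$ near $0$, the dyadic ranges of $|\lambda_n|$ typically carry comparable shares of the variance. A shift of $t$ by $2^k$ hardly moves the terms with $|\lambda_n|$ much smaller than $2^{-k}$, while it decorrelates those with $|\lambda_n|$ much larger. We add a random shift $\sum_k\pm2^k$ to $t$ and reveal its signs one at a time. This makes $G_X$ a martingale with many small increments. Its quadratic variation is a quadratic form in the coefficients, so fourth moments suffice to show that it is nearly constant. The martingale central limit theorem then applies.

The use of separated scales goes back to Salem and Zygmund \cite{SZ}. The dyadic martingale is in the spirit of Makarov's work on Bloch functions \cite{Ma}. Martingales combined with fourth moments are also familiar for random multiplicative functions; see Harper \cite{Har} and Soundararajan--Xu \cite{SX}. There the filtration comes from independent random values at the primes. No such independence is available here, and the filtration comes from $t$ alone.

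It remains to pass from real $t$ to ordinates of zeros. Most of the variance comes from small $\lambda_n$, so $G_X$ is nearly constant on long intervals. The Riemann--von Mangoldt formula counts the zeros in such intervals without any hypothesis. The factor $X^{-i\gamma'}$ is more delicate, because cancellation in $\sum_\gamma X^{ik\gamma}$ is unknown when $X^k$ is a large power of $T$; compare \cite{FSZ}. We obtain it on average over $T$. This is one source of the exceptional set. The other is that $X$ may lie unusually close to prime powers.

To reach $\kappa=1$ one needs more than shift invariance and finitely many moments. Indeed, let $(\xi_n)_{n\in\mathbb Z}$ be independent copies of a finitely supported random variable whose first $r$ moments are those of a standard normal. This sequence is stationary, and its joint moments of order at most $r$ are Gaussian. Yet for $\kappa>\frac14$ the series $\sum_n\xi_nw(in)^\kappa$ converges, and by Cram\'er's decomposition theorem its sum is not Gaussian. A second open problem is to extend Theorem \ref{thm:main} to $\alpha<1/m$. The bound $1/(2m)$ is the limit of the diagonal evaluation of fourth moments.

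\section{Preliminaries}\label{sec:prelim}

\subsection{General Notations}
We write $L=\log T$, and $\|X\|$ for the distance from $X$ to the nearest integer. Except in Section \ref{sec:mart}, implied constants may depend on $\pi$ and on the fixed frequencies. They are uniform for $\kappa$ in compact subsets of $(0,\frac12)$. For such $\kappa$, \eqref{eq:psi} and the standard asymptotics of Bessel functions give
\begin{equation}\label{eq:psibounds}
\psi_\kappa(x)\asymp|x|^{2\kappa-1}\quad(0<|x|\le1),\qquad 0<\psi_\kappa(x)\ll e^{-2|x|}\quad(|x|\ge1).
\end{equation}
They also give $\psi_{1/4}(x)^2\sim1/(\pi|x|)$ as $x\to0$.

\subsection{Background on $L$-functions}
Put $\theta=\frac12-\frac1{m^2+1}$. By \cite{LRS,MS,RS},
\begin{equation}\label{eq:LRS}
|\Lambda_\pi(n)|\le m\,n^{\theta}\Lambda(n),
\end{equation}
and the archimedean parameters of $\pi$ have real part at least $-\theta$. The multiset of zeros is invariant under $\rho\mapsto1-\bar\rho$. The Riemann--von Mangoldt formula (see \cite[\S5.3]{IK}) gives $N_\pi(T)\sim\frac m\pi TL$. It also shows that $[t,t+1]$ contains $O(\log(|t|+2))$ ordinates, and that
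\begin{equation}\label{eq:RvM}
\#\{\rho:t\le\gamma<t+H\}=\frac{m}{2\pi}H\log|t|+O(H+\log|t|)\qquad(1\le H\le|t|/2).
\end{equation}

We use the explicit formula (\cite[\S2]{RS}, \cite[\S5.5]{IK}) in the following form. If $f$ is holomorphic and rapidly decreasing in $|\Im z|\le\frac32$, then
\begin{multline}\label{eq:EF}
\sum_\rho f\Big(\frac{\rho-1/2}{i}\Big)=\delta_\pi\big(f(\tfrac i2)+f(-\tfrac i2)\big)+\frac1{2\pi}\int_{\mathbb R}f(u)\Omega_\pi(u)\dd u\\
-\frac1{2\pi}\sum_{n\ge2}\frac1{\sqrt n}\int_{\mathbb R}f(u)\big(\Lambda_\pi(n)n^{-iu}+\overline{\Lambda_\pi(n)}\,n^{iu}\big)\dd u .
\end{multline}
Here $\delta_\pi=1$ for $\zeta(s)$ and $\delta_\pi=0$ when $L(s,\pi)$ is entire. For a vertical translate of $\zeta(s)$ the two polar terms are translated by a constant, which affects nothing below. The function $\Omega_\pi$ comes from the conductor and the gamma factors. By Stirling's formula, $\Omega_\pi(u)\ll\log(|u|+2)$ and $\Omega_\pi'(u)\ll(1+|u|)^{-1}$.

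From now on let $b(n)=|\Lambda_\pi(n)|^2/n$.

\begin{lemma}\label{lem:RS}
For $x\ge1$ we have $\sum_{x\le n\le ex}b(n)\ll\log2x$. There is also a constant $c=c(m)>0$ such that, for each fixed $r\in(0,1]$ and all sufficiently large $x$,
\[
\sum_{r/2<\log(n/x)\le r}b(n)\ge c\,r\log x .
\]
\end{lemma}

\begin{proof}
The unramified part of $L(s,\pi\times\widetilde\pi)$ has a simple pole at $s=1$ and no other zero or pole in $\Re s\ge1$ \cite{JS,Sh}. Its negative logarithmic derivative has the non-negative coefficients $|\Lambda_\pi(n)|^2/\Lambda(n)$ at unramified prime powers $n$. By the Wiener--Ikehara theorem,
\[
\sum_{n=p^k\le x}\frac{|\Lambda_\pi(n)|^2}{\Lambda(n)}\sim x ,
\]
since the ramified primes contribute $o(x)$ by \eqref{eq:LRS}. The first assertion follows. By \eqref{eq:LRS} again, the terms with $k>m^2$ contribute $\ll x^{2\theta+1/(m^2+1)}\log x=o(x)$. For the other terms $\Lambda(n)\ge m^{-2}\log n$, and the second assertion follows.
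\end{proof}

\subsection{Sums over Zeros to Sums over Primes}
The weight $w(iu)^\kappa$ is not integrable for $\kappa<\frac12$, so the cutoff at height $T$ needs some care.

\begin{lemma}\label{lem:EF}
Fix $0<a<1$, let $X=T^a$, and suppose that $\|X\|\ge1/L$. For $0<\kappa<\frac12$ and $T/L\le|t|\le T-T/L$,
\[
\cS_{\pi,\kappa}(X,T,t)=-X^{-it}G_X(t)+O\big(1+X^{\frac12+\theta}T^{-2\kappa}L^3\big),
\]
where $G_X$ is given by \eqref{eq:G}.
\end{lemma}

\begin{proof}
Put
\[
h(z)=\Big(1+\frac{z^2}4\Big)^{-\kappa},\qquad\chi(z)=\frac1{\sqrt\pi}\int_{-T}^Te^{-(z-v)^2}\dd v,\qquad\Delta=\Big(\frac TL\Big)^{-2\kappa}.
\]
For $|\Im z|\le\frac32$ and $u=\Re z$ we have
\begin{equation}\label{eq:hchi}
\begin{gathered}
h(z)\ll(1+|u|)^{-2\kappa},\qquad h'(z)\ll(1+|u|)^{-2\kappa-1},\\
|\chi(z)-\mathbf 1_{[-T,T]}(u)|+|\chi'(z)|\ll e^{-(|u|-T)^2}.
\end{gathered}
\end{equation}
Apply \eqref{eq:EF} to $f(z)=X^{i(z-t)}h(z-t)\chi(z)$. The sum over zeros differs from $\cS_{\pi,\kappa}(X,T,t)$ by
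\[
\ll X^{1/2}\sum_\rho e^{-(|\gamma|-T)^2}(1+|\gamma-t|)^{-2\kappa}\ll X^{1/2}L\Delta .
\]
The polar terms are $O(X^{1/2}\Delta)$, since $|t|\ge T/L$. The function $h(u-t)\chi(u)\Omega_\pi(u)$ has total variation $O(L)$. One integration by parts therefore bounds the archimedean term by $O(L/\log X)=O(1)$.

For the prime terms let $F(z)=h(z-t)(1-\chi(z))$. By \eqref{eq:hchi}, $F$ tends to $0$ at both ends of the strip, and $\int|F'(z)|\,|\mathrm dz|\ll\Delta$ on each horizontal line in it. Let $x\ne0$. In $\int F(u)e^{ix(u-t)}\dd u$ we integrate by parts and then move the contour to $\Im z=\frac32\operatorname{sgn}x$. This gives
\[
\frac1{2\pi}\int_{\mathbb R}h(u-t)\chi(u)e^{ix(u-t)}\dd u=\psi_\kappa(x)+O\Big(\Delta\frac{e^{-3|x|/2}}{|x|}\Big).
\]
For $x=\log X\mp\log n$, the left side multiplied by $n^{\mp it}$ is $\frac1{2\pi}\int f(u)n^{\mp iu}\dd u$. The terms with $x=\log(Xn)$ contribute $O(1)$ to \eqref{eq:EF}, by \eqref{eq:psibounds} and \eqref{eq:LRS}. The terms with $x=\lambda_n$ contribute $-X^{-it}G_X(t)$, with an error
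\[
\ll\Delta\sum_{n\ge2}n^{\theta-\frac12}(\log n)\frac{e^{-3|\lambda_n|/2}}{|\lambda_n|}
\ll\Delta X^{\frac12+\theta}L\Big(1+\sum_{X/2\le n\le2X}\frac1{|n-X|}\Big)\ll\Delta X^{\frac12+\theta}L^2 .
\]
As $\Delta\le T^{-2\kappa}L$, the lemma follows.
\end{proof}

\subsection{Some Key Lemmas}
We use two mean value estimates of Montgomery and Vaughan \cite{MV}. If the real numbers $\nu_k$ are $\delta$-separated and $I$ is an interval, then
\begin{equation}\label{eq:MV}
\begin{split}
\int_I\Big|\sum_ka_ke^{i\nu_kt}\Big|^2\dd t&\ll\big(|I|+\delta^{-1}\big)\sum_k|a_k|^2,\\
\int_I\Big|\sum_na_nn^{-it}\Big|^2\dd t&\ll\sum_n(|I|+n)|a_n|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:Gall}
Let $2\le X\le T$, $\lambda_n=\log(X/n)$ and $F(t)=\sum_{n\ge2}a_ne^{i\lambda_nt}$, where $\sum|a_n|\log n<\infty$. Then
\[
\frac1{N_\pi(T)}\sum_{|\gamma|\le T}|F(\gamma)|^2\ll\sum_n|a_n|^2e^{2|\lambda_n|}.
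\]
\end{lemma}

\begin{proof}
On an interval of length $1$ we have $\max|F|^2\ll\int(|F|^2+|F'|^2)$. Each such interval that meets $[-T,T]$ contains $O(L)$ ordinates. Sum over the intervals, apply \eqref{eq:MV}, and note that $(1+\lambda_n^2)(1+n/T)\ll e^{2|\lambda_n|}$.
\end{proof}

The last input is the martingale central limit theorem, with the rate of Heyde and Brown \cite{HB}. The form below is the fourth moment case of \cite[Theorem 1]{Ha}.

\begin{lemma}\label{lem:HB}
Let $D_1,\dots,D_N$ be real martingale differences with respect to a filtration $(\mathcal F_k)$, and let $V=\sum_k\E(D_k^2\mid\mathcal F_{k-1})$. Then, with an absolute implied constant,
\[
\sup_x\Big|\PP\Big(\sum_kD_k\le x\Big)-\Phi(x)\Big|\ll\Big(\sum_k\E D_k^4+\E(V-1)^2\Big)^{1/5}.
\]
\end{lemma}

\section{A Martingale for Sums over Primes: Proof of Theorem \ref{thm:dirichlet}}\label{sec:mart}

In this section we keep the hypotheses of Theorem \ref{thm:dirichlet}, and implied constants depend only on $d$. Let $t$ be uniformly distributed on $I$. The following lemma is the only arithmetic input.

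\begin{lemma}\label{lem:fourth}
For any complex numbers $a(n)$ and $a(n,n')$,
\begin{gather*}
\E\Big|\sum_na(n)e^{i\lambda_nt}\Big|^2\ll\sum_n|a(n)|^2,\\
\E\Big|\sum_{n\ne n'}a(n,n')e^{i(\lambda_n-\lambda_{n'})t}\Big|^2+\E\Big|\sum_{n,n'}a(n,n')e^{i(\lambda_n+\lambda_{n'})t}\Big|^2\ll\sum_{n,n'}|a(n,n')|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
By the triangle inequality we may restrict $n$ to one set $\cN_j$ and $n'$ to one set $\cN_{j'}$. Then $X_j$ and $X_{j'}$ contribute only a factor of modulus $1$, and the first bound follows from \eqref{eq:MV}.

Let $(n_1,n_1')\ne(n_2,n_2')$ be pairs with the same quotient or the same product. Then $n_1\ne n_2$ and $n_1'\ne n_2'$, so $\gcd(n_1,n_2)=\gcd(n_1',n_2')=1$. If $n_1n_2'=n_2n_1'$, then $n_1$ and $n_1'$ divide each other, so $n_1=n_1'$. Such pairs are excluded from the sum over $n\ne n'$. If $n_1n_1'=n_2n_2'$, then in the same way $(n_2,n_2')=(n_1',n_1)$. Thus each quotient occurs at most once, and each product at most twice.

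All the integers involved are at most $\sqrt T$. Hence the logarithms of distinct quotients are $1/T$-separated, as are the logarithms of distinct products. Now apply \eqref{eq:MV}.
\end{proof}

\subsection{Construction of the Martingale}
Choose $J\in\mathbb Z$ with $\eta T/2<2^{J+1}\le\eta T$. Let $\epsilon_k$, for integers $k\le J$, be uniform random signs, independent of each other and of $t$. Put
\[
t_{J+1}=t,\qquad t_k=t_{k+1}+\epsilon_k2^k\quad(k\le J),\qquad t^*=\lim_{k\to-\infty}t_k .
\]
The shift $t^*-t$ is independent of $t$ and has modulus at most $\eta T$. Therefore
\begin{equation}\label{eq:TV}
\big|\PP(Z(t^*)\le x)-\PP(Z(t)\le x)\big|\le\eta\qquad(x\in\mathbb R).
\end{equation}

Let $s(x)=(\sin x)/x$ and $g(x)=(\sin^2x)/x$. These functions satisfy
\begin{equation}\label{eq:sg}
s(x)\cos x=s(2x),\qquad g(x)^2=s(x)^2-s(2x)^2,\qquad|g(x)|\le\min\big(|x|,|x|^{-1}\big).
\end{equation}
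Define
\[
M_k=\Re\sum_nc_n\,s(2^k\lambda_n)\,e^{i\lambda_nt_k},\qquad
B_k=i\sum_nc_n\,g(2^k\lambda_n)\,e^{i\lambda_nt_{k+1}},\qquad A_k=\Re B_k .
\]
We have $e^{i\lambda t_k}=e^{i\lambda t_{k+1}}\big(\cos(2^k\lambda)+i\epsilon_k\sin(2^k\lambda)\big)$. So the first identity in \eqref{eq:sg} gives $M_k=M_{k+1}+\epsilon_kA_k$. Letting $k\to-\infty$, we obtain
\begin{equation}\label{eq:decomp}
Z(t^*)=M_{J+1}+\sum_{k\le J}\epsilon_kA_k .
\end{equation}
The series converges uniformly, because $|A_k|\le2^k\sum_n|c_n\lambda_n|$. The variable $A_k$ depends only on $t$ and $\epsilon_J,\dots,\epsilon_{k+1}$. Hence the terms $\epsilon_kA_k$, taken in order of decreasing $k$, are martingale differences. The sum of their conditional variances is
\begin{equation}\label{eq:V}
V=\sum_{k\le J}A_k^2=\frac12\sum_{k\le J}|B_k|^2+\frac12\Re\sum_{k\le J}B_k^2 .
\end{equation}
By the last condition in \eqref{eq:hyp} and Lemma \ref{lem:fourth},
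\begin{equation}\label{eq:start}
|s(2^{J+1}\lambda_n)|\le2\eta\quad\text{for all }n,\qquad\E M_{J+1}^2\ll\eta^2 .
\end{equation}

\subsection{The Quadratic Variation}

\begin{lemma}\label{lem:QV}
We have $\E(V-1)^2\ll\eta$ and $\sum_{k\le J}\E A_k^4\ll\eta$.
\end{lemma}

\begin{proof}
Let $R(n,n')=\sum_{k\in\mathbb Z}|g(2^k\lambda_n)g(2^k\lambda_{n'})|$, and let $q\le1$ be the smaller of $|\lambda_n/\lambda_{n'}|$ and its reciprocal. The inequality in \eqref{eq:sg} gives $R(n,n')\ll q\log(2/q)\ll q^{1/2}$. Fix $n$ and group the $n'$ according to the dyadic size of $q$. The second condition in \eqref{eq:hyp} shows that $\sum_{n'}|c_{n'}|^2R(n,n')^2\ll\eta$. Thus
\begin{equation}\label{eq:R}
\sum_{n,n'}|c_nc_{n'}|^2R(n,n')^2\ll\eta .
\end{equation}

Now condition on all the signs. Then $t$ is still uniform on $I$, and each $t_{k+1}-t$ is a constant. Expand the two sums in \eqref{eq:V}. By \eqref{eq:sg} and \eqref{eq:start}, the terms $n=n'$ of the first sum contribute
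\[
\frac12\sum_n|c_n|^2\sum_{k\le J}g(2^k\lambda_n)^2=\frac12\sum_n|c_n|^2\big(1-s(2^{J+1}\lambda_n)^2\big)=1+O(\eta^2).
\]
The rest of the first sum, and all of the second, have the shapes treated in Lemma \ref{lem:fourth}, with $|a(n,n')|\le|c_nc_{n'}|R(n,n')$. By \eqref{eq:R} their mean squares are $O(\eta)$, uniformly in the signs. This proves the first bound.

Applying Lemma \ref{lem:fourth} to each $B_k^2$ in the same way, we get
\[
\sum_k\E A_k^4\le\sum_k\E|B_k^2|^2\ll\sum_{n,n'}|c_nc_{n'}|^2\sum_kg(2^k\lambda_n)^2g(2^k\lambda_{n'})^2 .
\]
The inner sum is at most $R(n,n')^2$, so the second bound also follows from \eqref{eq:R}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:dirichlet}}
Apply Lemma \ref{lem:HB} to the differences $\epsilon_kA_k$ with $k_0\le k\le J$, and let $k_0\to-\infty$. By uniform convergence and Lemma \ref{lem:QV}, the distribution function of $\sum_{k\le J}\epsilon_kA_k$ is $\Phi+O(\eta^{1/5})$. By \eqref{eq:start}, $\PP(|M_{J+1}|>\eta^{1/2})\ll\eta$. Since $\Phi$ is Lipschitz, \eqref{eq:decomp} shows that the distribution function of $Z(t^*)$ is also $\Phi+O(\eta^{1/5})$. The theorem follows from \eqref{eq:TV}. \qed

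\section{Proofs of Theorems \ref{thm:main} and \ref{thm:joint}}\label{sec:main}

We keep the notation of Theorem \ref{thm:joint}, and write $\psi=\psi_\kappa$, $\sigma_j=\sigma_{\pi,\kappa}(X_j)$, $\lambda_{j,n}=\log(X_j/n)$ and $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_d)$. Since $\kappa\ge\frac14$, \eqref{eq:psibounds} gives
\begin{equation}\label{eq:psi2}
\psi(x)^2\ll|x|^{-1}\qquad(0<|x|\le1).
\end{equation}

\subsection{The Exceptional Set}

\begin{lemma}\label{lem:good}
There are an integer valued function $H=H(T)\to\infty$ and a set $\mathcal E$ of density zero such that, for $T\notin\mathcal E$ and $1\le j\le d$, we have $H\le\log L$ and:
\begin{itemize}
\item[(a)] $\sigma_j^2\ge H^3L$;
\item[(b)] $\|X_j\|\ge1/H$;
\item[(c)] $\sum_{|\lambda_{j,n}|\le r}b(n)\le HrL$ for all $0<r\le1$.
\end{itemize}
Moreover, put $I_\ell=[\ell H,(\ell+1)H)$ for $\ell\in\mathbb Z$. Then for each fixed $\mathbf k\in\mathbb Z^d$ with $\mathbf k\cdot\boldsymbol\alpha\ne0$,
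\begin{equation}\label{eq:Weyl}
\sum_{I_\ell\subset[-T,T]}\Big|\sum_{\gamma\in I_\ell}\big(X_1^{k_1}\cdots X_d^{k_d}\big)^{-i\gamma}\Big|=o(TL)\qquad(T\to\infty,\ T\notin\mathcal E).
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k\ge0$. By Lemma \ref{lem:RS} and \eqref{eq:psibounds}, the terms with $2^{-k-1}<|\lambda_{j,n}|\le2^{-k}$ contribute $\gg2^{k(1-4\kappa)}L$ to $\sigma_j^2$ once $T$ is large. The implied constant does not depend on $k$. As $\kappa\to\frac14$, it follows that $\sigma_j^2/L\to\infty$. We can therefore choose $H$, constant on each block $2^\nu\le T<2^{\nu+1}$, which tends to infinity so slowly that $H\le\log L$ and (a) hold for large $T$.

We now work in one block, with the measure $\mathrm dT/T$. It suffices to show that the bad values of $T$ have measure $o(1)$ as $\nu\to\infty$. Condition (b) fails on a set of measure $O(1/H)$.

As $T$ runs over the block, $\log X_j$ runs over an interval of length less than $1$. By Lemma \ref{lem:RS}, the measure $\sum_nb(n)\delta_{\log n}$ has mass $O(L)$ within distance $1$ of this interval. The weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function shows that (c) fails on a set of measure $O(1/H)$.

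Finally let $\tau=m\,\mathbf k\cdot\boldsymbol\alpha\ne0$. For $I_\ell\subset[-2^{\nu+1},2^{\nu+1}]$,
\[
\int_{2^\nu}^{2^{\nu+1}}\Big|\sum_{\gamma\in I_\ell}T^{-i\tau\gamma}\Big|^2\frac{\mathrm dT}T\ll_\tau\sum_{\gamma,\gamma'\in I_\ell}\frac1{1+|\gamma-\gamma'|}\ll\nu^2H\log H,
\]
because a unit interval contains $O(\nu)$ ordinates. There are $O(2^\nu/H)$ such $\ell$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:Weyl} has mean $\ll_\tau2^\nu\nu\,(H^{-1}\log H)^{1/2}$ over the block. It is therefore at most $TLH^{-1/4}$ outside a set $\mathcal E_{\mathbf k}$ of density zero. There are countably many $\mathbf k$, so a single set of density zero contains all but a bounded part of each $\mathcal E_{\mathbf k}$.
\end{proof}

For $T\notin\mathcal E$ and $0<r\le\frac12$ we have
\begin{equation}\label{eq:tail}
\sum_{|\lambda_{j,n}|>r}b(n)\psi(\lambda_{j,n})^2e^{2|\lambda_{j,n}|}\ll HL\log(1/r).
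\end{equation}
Indeed, by (c) and \eqref{eq:psi2} each dyadic range of $|\lambda_{j,n}|\le1$ contributes $O(HL)$. The terms with $|\lambda_{j,n}|>1$ contribute $O(L)$, by Lemma \ref{lem:RS} and \eqref{eq:psibounds}.

\subsection{The Gaussian Law for Real Heights}
From now on $T\to\infty$ outside $\mathcal E$. Let $\cN_j$ be the set of prime powers $n$ with $|\lambda_{j,n}|\le H^{-2}$. Put
\[
\widetilde\sigma_j^{\,2}=\sum_{n\in\cN_j}b(n)\psi(\lambda_{j,n})^2,\qquad
Y_j(t)=\frac1{\widetilde\sigma_j}\sum_{n\in\cN_j}\frac{\Lambda_\pi(n)}{\sqrt n}\,\psi(\lambda_{j,n})\,e^{i\lambda_{j,n}t},
\]
and $\mathbf Y=(Y_1,\dots,Y_d)$. By (a) and \eqref{eq:tail}, $\widetilde\sigma_j\sim\sigma_j$. Let $\mathbf W=(W_1,\dots,W_d)$ be a vector of independent standard complex Gaussians.

\begin{lemma}\label{lem:real}
If $t$ is uniform on $[-T,T]$, then $\mathbf Y(t)$ converges in distribution to $\mathbf W$.
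\end{lemma}

\begin{proof}
By the Cram\'er--Wold device it suffices to show, for each unit vector $\xi\in\mathbb C^d$, that $Z(t)=\sqrt2\Re\sum_j\xi_jY_j(t)$ tends to a standard normal. We check the hypotheses of Theorem \ref{thm:dirichlet}.

For large $T$ the sets $\cN_j$ are disjoint, because the $\alpha_j$ are distinct. They lie in $[2,\sqrt T]$, because $\alpha_jm<\frac12$. Two elements of $\cN_j$ have ratio less than $2$, so they are powers of different primes and hence coprime. The coefficients of $Z$ satisfy $\sum|c_n|^2=2$.

By (c), \eqref{eq:psi2} and (a), each dyadic range of $|\lambda_n|$ contributes $\ll HL/(H^3L)$ to $\sum|c_n|^2$. So we may take $\eta\asymp H^{-2}$. By (b), $|\lambda_{j,n}|\gg1/(HX_j)$, which is much larger than $1/(\eta^2T)$. Theorem \ref{thm:dirichlet} now applies, and $\eta\to0$.
\end{proof}

\subsection{From Real Heights to Zeros}
Let $\mathbf z(t)=(X_1^{-it},\dots,X_d^{-it})$, a point of the torus $\mathbb T^d$ of unimodular vectors. Let $\mathbf U=(U_1,\dots,U_d)$ be independent of $\mathbf W$ and Haar distributed on the closure of the subgroup $\{(e^{i\alpha_1u},\dots,e^{i\alpha_du}):u\in\mathbb R\}$. In multi-index notation, $\E\,\mathbf U^{\mathbf k}$ equals $1$ if $\mathbf k\cdot\boldsymbol\alpha=0$, and equals $0$ otherwise.

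\begin{lemma}\label{lem:zeros}
If $\rho'$ is uniform among the zeros with $|\gamma'|\le T$, then $(\mathbf Y(\gamma'),\mathbf z(\gamma'))$ converges in distribution to $(\mathbf W,\mathbf U)$.
\end{lemma}

\begin{proof}
By L\'evy's continuity theorem on $\mathbb C^d\times\mathbb T^d$, it suffices to show that
\begin{equation}\label{eq:test}
\frac1{N_\pi(T)}\sum_{|\gamma|\le T}f(\mathbf Y(\gamma))\,\mathbf z(\gamma)^{\mathbf k}\longrightarrow\E f(\mathbf W)\cdot\E\,\mathbf U^{\mathbf k}
\end{equation}
for each bounded Lipschitz function $f$ on $\mathbb C^d$ and each $\mathbf k\in\mathbb Z^d$.

Let $\mathcal L$ be the set of $\ell$ for which $I_\ell\subset\{t:T/L\le|t|\le T\}$. These intervals cover $[-T,T]$ apart from a set of measure $O(T/L)$ containing $O(T)$ ordinates. Let $f_\ell$ be the mean of $f(\mathbf Y(t))$ over $I_\ell$, and let $\omega_\ell=\int_{I_\ell}|\mathbf Y'(t)|\dd t$. Then $f(\mathbf Y(\gamma))=f_\ell+O_f(\omega_\ell)$ for $\gamma\in I_\ell$.

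All frequencies of $\mathbf Y$ are at most $H^{-2}$ in size. Hence \eqref{eq:MV} gives $\int_{-T}^T|\mathbf Y'|^2\ll TH^{-4}$, and so $\sum_{\ell\in\mathcal L}\omega_\ell\ll TH^{-2}$. Each $I_\ell$ contains $O(HL)$ ordinates. The left side of \eqref{eq:test} is therefore
\begin{equation}\label{eq:blocks}
\frac1{N_\pi(T)}\sum_{\ell\in\mathcal L}f_\ell\sum_{\gamma\in I_\ell}\mathbf z(\gamma)^{\mathbf k}+O_f\Big(\frac1H\Big).
\end{equation}

If $\mathbf k\cdot\boldsymbol\alpha\ne0$, this tends to $0$ by \eqref{eq:Weyl}. If $\mathbf k\cdot\boldsymbol\alpha=0$, then $\mathbf z(\gamma)^{\mathbf k}=1$. By \eqref{eq:RvM} the inner sum is then $(1+o(1))\frac m{2\pi}HL$, uniformly for $\ell\in\mathcal L$. So \eqref{eq:blocks} equals $\frac1{2T}\int_{-T}^Tf(\mathbf Y(t))\dd t+o(1)$, which tends to $\E f(\mathbf W)$ by Lemma \ref{lem:real}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:joint}}
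By (b), Lemma \ref{lem:EF} applies to each $X_j$. Its error term is $O(1)$, because $X_j^{1/2+\theta}\le T^{\alpha_jm}$ and $\alpha_jm<\frac12\le2\kappa$. Thus, for all but $O(T)$ of the zeros with $|\gamma'|\le T$,
\[
\cS_{\pi,\kappa}(X_j,T,\gamma')=-X_j^{-i\gamma'}G_{X_j}(\gamma')+O(1).
\]
By Lemma \ref{lem:Gall}, \eqref{eq:tail} with $r=H^{-2}$, and (a),
\[
\frac1{N_\pi(T)}\sum_{|\gamma'|\le T}\big|G_{X_j}(\gamma')-\widetilde\sigma_jY_j(\gamma')\big|^2\ll HL\log H=o(\sigma_j^2).
\]
It follows that $\cS_{\pi,\kappa}(X_j,T,\gamma')/\sigma_j+X_j^{-i\gamma'}Y_j(\gamma')$ tends to $0$ in probability. By Lemma \ref{lem:zeros}, the vector in the theorem converges in distribution to $(-U_jW_j)_{1\le j\le d}$. The $W_j$ are independent and rotation invariant, and $\mathbf U$ is independent of $\mathbf W$. So this vector has the same law as $\mathbf W$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
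Take $d=1$ and $\kappa=\frac14$ in Theorem \ref{thm:joint}, and pass to real parts. \qed

\subsection*{Proof of Corollary \ref{cor:triple}}
For $s=\frac12+it$ we have $s-(1-\bar\rho)=\overline{\rho-s}$. The symmetry $\rho\mapsto1-\bar\rho$ therefore gives
\[
\widehat\cS_\pi(X_1,X_2,T,t)=\cS_{\pi,1/4}(X_1,T,t)\,\overline{\cS_{\pi,1/4}(X_2,T,t)}.
\]
If $\alpha_1=\alpha_2$, Theorem \ref{thm:joint} gives the limit $2|W_1|^2$, which is Chi-squared with two degrees of freedom. If $\alpha_1\ne\alpha_2$, it gives $2\Re(W_1\overline{W_2})$. This has the law of $N_1N_2+N_3N_4$ for independent standard normals $N_1,\dots,N_4$. Its characteristic function is $(1+u^2)^{-1}$, which is that of the Laplace law. \qed

\section{The Critical Exponent: Proof of Theorem \ref{thm:critical}}\label{sec:critical}

Here $m=1$, $\theta=0$, $X=T^\alpha$, $\lambda_n=\log(X/n)$ and $b(n)=\Lambda(n)^2/n$. We work in a block $2^\nu\le T<2^{\nu+1}$. Put $x=2^{\nu\alpha}$, so that $x\le X<2^\alpha x$ and $L\asymp\nu$.

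\subsection{The Variance}
Let $\kappa=\frac14$, take $H$ and $\mathcal E$ from Lemma \ref{lem:good}, and put
\[
\mu(r)=\sum_{|\lambda_n|\le r}b(n),\qquad r_1=\frac{\nu^5}x,\qquad r_2=\frac1\nu .
\]
For $T\notin\mathcal E$ we have $\mu(r)\le HrL$ for $r\le1$, and $\mu(r)=0$ for $r<1/(2HX)$. Recall that $\psi_{1/4}(u)^2\sim1/(\pi|u|)$ as $u\to0$. Partial summation and \eqref{eq:tail} give
\begin{equation}\label{eq:var}
\sigma_{\pi,1/4}(X)^2=\frac{1+o(1)}\pi\int_{r_1}^{r_2}\frac{\mu(r)}{r^2}\dd r+O(HL\log L).
\end{equation}

Under RH, Selberg's estimate \cite{Se43}, in the form given by Saffari and Vaughan \cite{SV}, states that
\[
\int_y^{2y}\Big|\sum_{u<n\le(1+\delta)u}\Lambda(n)-\delta u\Big|^2\dd u\ll\delta y^2\log^2(2/\delta)\qquad(0<\delta\le1).
\]
Let $r_1\le r\le r_2$. For primes $n$ with $|\lambda_n|\le r$ we have $b(n)=(1+O(r))\Lambda(n)X^{-1}\log X$. Higher prime powers contribute $O(rL^2x^{-1/2})$ on average over the block. Hence the mean of $|\mu(r)-2r\log X|$ over the block is
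\[
\ll\frac{L^2\sqrt{rx}}{x}+r^2L+rL^2x^{-1/2}\ll r .
\]
So $\int_{r_1}^{r_2}|\mu(r)-2r\log X|\,r^{-2}\dd r$ has mean $O(L)$, and is at most $L^{3/2}$ outside a set of density zero. Since $\log(r_2/r_1)\sim\log X$ and $H\le\log L$, \eqref{eq:var} gives $\sigma_{\pi,1/4}(X)^2\sim\frac2\pi\log^2X$. This proves (1).

\subsection{Exponents below $1/4$}
Let $0<\kappa<\frac14$ and $a=2-4\kappa>1$. We show that a single prime often dominates \eqref{eq:G}.

Consider pairs $(p,n)$ with $p\in[x,2^\alpha x]$ prime, $n$ a prime power and $0<|n-p|\le D$, where $1\le D\le10x$. The upper bound sieve for prime pairs \cite[Corollary 3.14]{MV2}, together with a trivial bound for higher prime powers, shows that there are $O(Dx/L^2)$ such pairs.

There are $\gg x/L$ primes in $[x+L,2^\alpha x-L]$. If $c\in(0,1)$ is a small enough constant, at least half of them have no other prime power within distance $cL$. Summing the pair count over dyadic $D\ge cL$, and using $a>1$, we find that $\gg x/L$ of these isolated primes also satisfy
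\begin{equation}\label{eq:isolated}
\sum_{\substack{n\text{ a prime power}\\0<|n-p|\le10x}}|n-p|^{-a}\ll L^{-a}.
\end{equation}

Fix $0<\delta<c/2$. Consider those $X$ with $\|X\|\ge\frac14$ that lie within $\delta L$ of such a prime $p$. They have measure $\gg\delta x$, so the corresponding $T$ form a set of positive lower density. For $|\lambda_n|\le1$, \eqref{eq:psibounds} gives
\[
b(n)\psi_\kappa(\lambda_n)^2\asymp X^{a-1}\Lambda(n)^2|n-X|^{-a}.
\]
The term $n=p$ of $G_X(t)$ has a modulus $A$ that does not depend on $t$, and $A^2\gg\delta^{-a}X^{a-1}L^{2-a}$.

For all other prime powers $n$ we have $|n-X|\ge\frac12|n-p|$. By Lemma \ref{lem:Gall}, \eqref{eq:isolated} and Lemma \ref{lem:RS}, the sum of the other terms has mean square over the zeros
\[
\ll X^{a-1}L^{2-a}+L\ll\delta^aA^2,
\]
with constants independent of $\delta$. The error term in Lemma \ref{lem:EF} is $O(1+X^{1/2}T^{-2\kappa}L^3)=o(X^{1/2-2\kappa})=o(A)$. Choose $\delta$ small in terms of $\varepsilon$. Chebyshev's inequality then gives the bounds in (2).

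The modulus of a centered complex Gaussian lies in $[(1-\varepsilon)A,(1+\varepsilon)A]$ with probability $O(\varepsilon)$, uniformly in $A$ and in the variance. This proves the last assertion of (2). \qed

\begin{thebibliography}{99}

\bibitem{BCZ} D. Basak, C. Castillo and A. Zaharescu, \emph{Surfaces associated to zeros of automorphic $L$-functions}, arXiv:2610.26575 (2026).

\bibitem{BK} P. Bourgade and J. Kuan, \emph{Strong Szeg\H{o} asymptotics and zeros of the zeta-function}, Comm. Pure Appl. Math. \textbf{67} (2014).

\bibitem{DE} P. Diaconis and S. N. Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{FSZ} K. Ford, K. Soundararajan and A. Zaharescu, \emph{On the distribution of imaginary parts of zeros of the Riemann zeta function, II}, Math. Ann. \textbf{343} (2009).

\bibitem{Fu} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions, I}, Trans. Amer. Math. Soc. \textbf{196} (1974).

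\bibitem{Ha} E. Haeusler, \emph{On the rate of convergence in the central limit theorem for martingales with discrete and continuous time}, Ann. Probab. \textbf{16} (1988).

\bibitem{Har} A. J. Harper, \emph{On the limit distributions of some sums of a random multiplicative function}, J. Reine Angew. Math. \textbf{678} (2013).

\bibitem{HB} C. C. Heyde and B. M. Brown, \emph{On the departure from normality of a certain class of martingales}, Ann. Math. Statist. \textbf{41} (1970).

\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{Linear statistics for zeros of Riemann's zeta function}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations, I and II}, Amer. J. Math. \textbf{103} (1981).

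\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\mathrm{GL}(n)$}, Proc. Sympos. Pure Math. \textbf{66}, Part 2 (1999).

\bibitem{Ma} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. \textbf{1} (1990).

\bibitem{MR} K. Maples and B. Rodgers, \emph{Bootstrapped zero density estimates and a central limit theorem for the zeros of the zeta function}, Int. J. Number Theory \textbf{11} (2015).

\bibitem{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973).

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974).

\bibitem{MV2} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I: Classical theory}, Cambridge Univ. Press, 2007.

\bibitem{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\mathrm{GL}_n$}, Geom. Funct. Anal. \textbf{14} (2004).

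\bibitem{Ro} B. Rodgers, \emph{A central limit theorem for the zeroes of the zeta function}, Int. J. Number Theory \textbf{10} (2014).

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996).

\bibitem{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences, II}, Ann. Inst. Fourier \textbf{27} (1977).

\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947).

\bibitem{Se43} A. Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943).

\bibitem{Se46} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946).

\bibitem{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981).

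\bibitem{So} A. Soshnikov, \emph{Gaussian limit for determinantal random point fields}, Ann. Probab. \textbf{30} (2002).

\bibitem{SX} K. Soundararajan and M. W. Xu, \emph{Central limit theorems for random multiplicative functions}, J. Anal. Math. \textbf{151} (2023).

\bibitem{Dir} \emph{Surfaces associated to zeros of Dirichlet $L$-functions}, preprint, arXiv:2612.24799 (2026).

\end{thebibliography}

\end{document}
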